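# Trajectory statistical solutions from Zorn's lemma alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bronzi, Mondaini and Rosa proved that, under a compactness hypothesis, every tight probability measure on a Hausdorff phase space is the initial distribution of a trajectory statistical solution. We prove this theorem in full generality in about a page, using only the definitions and Zorn's lemma. To each set of paths we assign the probability it is guaranteed to have, however the non-uniqueness of solutions is resolved. We then increase this set function as far as possible while keeping it supermodular and inner regular. The result, restricted to the Borel sets, is the required measure. We also derive the existence of statistical solutions in phase space.

## 1. The theorem

Let $X$ be a Hausdorff space and $I\subset\mathbb R$ an interval with least element $t_0$. Let $\mathcal X$ be the space of continuous paths $u:I\to X$ with the compact-open topology. This space is Hausdorff, so its compact subsets are closed. The maps $\Pi_t u=u(t)$ are continuous, and we write $\pi=\Pi_{t_0}$.

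Fix $\mathcal U\subset\mathcal X$, thought of as the set of solutions of an evolution equation. It need not be Borel. For $B\subset X$ put
$$\mathcal U_B=\{u\in\mathcal U: u(t_0)\in B\}.$$

A Borel measure is *tight* if the measure of every Borel set is the supremum of the measures of its compact subsets. A *$\mathcal U$-trajectory statistical solution* is a tight Borel probability measure on $\mathcal X$ carried by a Borel set contained in $\mathcal U$.

**Theorem 1** (Bronzi–Mondaini–Rosa [2]). *Let $X_0\subset X$ be Borel and let $\mathfrak K$ be a family of compact subsets of $X_0$. Suppose that:*

- **(H1)** *$\pi(\mathcal U)\supset X_0$.*
- **(H2)** *Every tight Borel probability measure $\mu$ on $X$ carried by $X_0$ satisfies $\mu(B)=\sup\{\mu(K):K\in\mathfrak K,\ K\subset B\}$ for all Borel $B\subset X$.*
- **(H3)** *$\mathcal U_K$ is compact for every $K\in\mathfrak K$.*

*Then for every such $\mu$ there is a $\mathcal U$-trajectory statistical solution $\rho$ with $\rho(\pi^{-1}B)=\mu(B)$ for all Borel $B\subset X$.*

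The case $X_0=X$ is the main result of [2], Theorem 3.1 there. The general case is Theorem 3.2 there.

## 2. Previous proofs and what is new

**The original proof.** The proof in [2] builds on a method developed for the Navier–Stokes equations in [6, 7]; see also the survey [9]. First $\mu$ is assumed to be carried by a single $K\in\mathfrak K$. The Krein–Milman theorem approximates $\mu$ by discrete measures, and these are lifted to $\mathcal U_K$. Topsøe's compactness theorem gives a convergent subnet. Its limit is identified using a portmanteau theorem and the Hausdorff property of the space of tight measures. A general $\mu$ is then cut into countably many pieces, whose lifts are summed.

**The simplest previous proof known to us.** Theorem 1 also follows from the classical theorem on lifting Radon measures through continuous maps; see [1, Theorem 9.1.9] and [8, 418L]. The standard argument runs as follows.

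1. Cut $\mu$ into pieces carried by disjoint sets $K_n\in\mathfrak K$.
2. Use the Hahn–Banach theorem to extend the functional $f\circ\pi\mapsto\int_{K_n}f\,d\mu$, where $f\in C(K_n)$, to a positive functional on $C(\mathcal U_{K_n})$.
3. Represent it by a measure using the Riesz–Markov theorem, and identify the image measure using the uniqueness part of that theorem.
4. Sum the resulting measures and check that the sum is tight.

This is quick to state because the construction of the measure takes place inside the Riesz–Markov theorem. Even Garling's short proof of that theorem [10] uses Hahn–Banach, Carathéodory's extension procedure, the Stone–Čech compactification, Urysohn's lemma and the regularity of Baire measures.

Another classical route uses Henry's theorem on extending set functions from an algebra to Radon measures [11]. Measurable selection is a further option, but the usual selection theorems need metrizability or Souslin hypotheses, which Theorem 1 does not have.

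**What is new.** Our contribution is the proof in Section 3. It is simpler than the proofs above in three respects.

- **It quotes only Zorn's lemma**, which already underlies the usual proofs of the Hahn–Banach, Krein–Milman and Henry theorems. It needs no representation, extension, selection or compactness theorem.
- **It does not rebuild those tools.** There are no integrals, spaces of continuous functions or limits of measures. There is one set function, defined on all subsets from the start, and one formula, (2) below, that improves it.
- **It has no reduction to the compact case.** The measure is built on all of $\mathcal X$ at once. Its tightness, carrier and initial distribution are read off directly.

**Credit for the ingredients.** Our starting set function is a version of the lower probability induced by a multivalued map, due to Choquet [3] and Dempster [4]. Formula (2) is the "restriction plus contraction" operation from the theory of submodular functions and convex games [5, 14]. The use of maximality is modelled on Henry's theorem and on the familiar proof that a minimal sublinear functional is linear. The existence of measures lying above a suitable supermodular function, or below a submodular one, is a classical subject [3, 12, 13], and we claim no new statement of that kind.

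We have not found the direct argument below in the literature. Its key point is that inner regularity survives both suprema of chains and the operation (2) for open sets. Consequently a maximal element is already a measure.

## 3. Proof of Theorem 1

Call a function $p$ from the family of **all** subsets of $\mathcal X$ to $[0,1]$ a *lower probability* if $p(\emptyset)=0$, $p(\mathcal X)=1$, and for all $A,A'\subset\mathcal X$,
$$p(A)+p(A')\le p(A\cap A')+p(A\cup A'),\tag{S}$$
$$p(A)=\sup\{p(C): C\subset A,\ C\text{ compact}\}.\tag{T}$$
By (T), a lower probability is monotone. We write $A^c=\mathcal X\setminus A$.

**Step 1. The data give a lower probability.**

Call a Borel set $K\subset X$ *good* if $K\subset\pi(\mathcal U)$ and $\mathcal U_K$ is compact. Define
$$p_0(A)=\sup\{\mu(K):K\text{ good},\ \mathcal U_K\subset A\}.$$
The only good $K$ with $\mathcal U_K=\emptyset$ is $K=\emptyset$, so $p_0(\emptyset)=0$. By (H1) and (H3), the members of $\mathfrak K$ are good. Hence (H2) gives
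$$p_0(\mathcal U_B)\ge\mu(B)\qquad\text{for all Borel }B\subset X.\tag{1}$$
In particular, $p_0(\mathcal U)=p_0(\mathcal X)=1$.

The map $K\mapsto\mathcal U_K$ preserves unions and intersections, so $K\cap K'$ and $K\cup K'$ are good whenever $K$ and $K'$ are. Thus (S) follows from $\mu(K)+\mu(K')=\mu(K\cap K')+\mu(K\cup K')$. Property (T) holds because $p_0$ is monotone and, for good $K$, the compact set $\mathcal U_K$ has $p_0(\mathcal U_K)\ge\mu(K)$.

**Step 2. There is a maximal lower probability $p\ge p_0$.**

Order the lower probabilities pointwise. The supremum of a nonempty chain satisfies (T), because suprema commute. It satisfies (S), because for members $p_i,p_j$ of the chain, with $p_k$ the larger of the two,
$$p_i(A)+p_j(A')\le p_k(A\cap A')+p_k(A\cup A').$$
Zorn's lemma now gives $p$.

**Step 3. We have $p(G)+p(G^c)=1$ for every open $G$.**

Put
$$q(A)=p(A\cap G)+p(A\cup G)-p(G).\tag{2}$$
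Then $q$ is monotone, $q(\emptyset)=0$ and $q(\mathcal X)=1$. It satisfies (S), since the maps $A\mapsto A\cap G$ and $A\mapsto A\cup G$ preserve unions and intersections.

To check (T), let $C\subset A\cap G$ and $D\subset A\cup G$ be compact. Since $G$ is open, $E=C\cup(D\setminus G)$ is a compact subset of $A$. We have $E\cap G\supset C$ and $E\cup G\supset D$, so
$$q(E)\ge p(C)+p(D)-p(G).$$
The supremum of the right side over $C$ and $D$ is $q(A)$.

So $q$ is a lower probability, and $q\ge p$ by (S). Maximality forces $q=p$. Taking $A=G^c$ in (2) gives $p(G^c)=1-p(G)$.

**Step 4. The restriction of $p$ to the Borel sets is a measure.**

Put $\bar p(A)=1-p(A^c)$, a monotone function. Taking $A'=A^c$ in (S) gives $p\le\bar p$. Applying (S) to complements shows that $\bar p$ satisfies the reverse of (S), so $\bar p$ is finitely subadditive. By Step 3, $\bar p=p$ on open sets.

In fact $\bar p$ is countably subadditive. Let $A_1,A_2,\ldots\subset\mathcal X$ and $\varepsilon>0$. Applying (T) to $A_n^c$ and taking complements gives open sets $G_n\supset A_n$ with $\bar p(G_n)\le\bar p(A_n)+2^{-n}\varepsilon$. Any compact $C\subset G:=\bigcup_nG_n$ is covered by finitely many $G_n$, so $p(C)\le\bar p(C)\le\sum_n\bar p(G_n)$. By (T),
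$$\bar p\Big(\bigcup_nA_n\Big)\le\bar p(G)=p(G)\le\sum_n\bar p(A_n)+\varepsilon.$$

The gap $d=\bar p-p\ge0$ satisfies
$$d(A^c)=d(A),\qquad d(A\cap A')+d(A\cup A')\le d(A)+d(A').$$
Hence $\mathcal M=\{A:d(A)=0\}$ is an algebra containing the open sets. If $A_1,A_2,\ldots\in\mathcal M$ are disjoint with union $A$, then
$$\sum_np(A_n)\le p(A)\le\bar p(A)\le\sum_n\bar p(A_n)=\sum_np(A_n),$$
where the first inequality comes from (S) and monotonicity. Equality therefore holds throughout. So $\mathcal M$ is a $\sigma$-algebra, it contains the Borel sets, and $p$ is countably additive on it.

**Step 5. This measure is the solution.**

Let $\rho$ be the restriction of $p$ to the Borel sets. It is a probability measure, and it is tight by (T). Since $p(\mathcal U)=1$, (T) also shows that $\rho$ is carried by a countable union of compact subsets of $\mathcal U$.

Finally, (1) gives $\rho(\pi^{-1}B)\ge p_0(\mathcal U_B)\ge\mu(B)$ for all Borel $B\subset X$. Applying this to $X\setminus B$ gives the opposite inequality. $\blacksquare$

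## 4. Two by-products

**The topology of $X$ plays no role.** The proof works for any Hausdorff space $\mathcal X$, any $\mathcal U\subset\mathcal X$, and any Borel measurable map $\pi$ from $\mathcal X$ to a probability space $(X,\Sigma,\mu)$. It needs only that $\mu$ is inner regular with respect to the good sets in $\Sigma$.

In particular, it proves the classical lifting theorem itself. Suppose that $\pi$ is a continuous map between Hausdorff spaces, and that $\mu$ is tight and carried by $\bigcup_n\pi(C_n)$ with each $C_n$ compact. Put
$$D_n=\pi(C_n)\setminus\bigcup_{m<n}\pi(C_m),\qquad \mathcal U=\bigcup_n\big(C_n\cap\pi^{-1}D_n\big).$$
Finite unions of compact subsets of the sets $D_n$ are good, and $\mu$ is inner regular with respect to them. So $\mu$ is the image of a tight measure.

**The starting bound is sharp on open sets.** For open $G\subset\mathcal X$, the number $p_0(G)$ is the minimum of $\rho(G)$ over all trajectory statistical solutions with initial distribution $\mu$.

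Indeed, every such $\rho$ has $\rho(\mathcal U_K)=\mu(K)$ for good $K$, so $\rho(G)\ge p_0(G)$. Conversely, apply (2) to $p_0$. As in Step 3, this gives a lower probability $q\ge p_0$ with $q(G^c)=1-p_0(G)$. Starting Step 2 from $q$ produces a solution with $\rho(G)\le p_0(G)$.

## 5. Statistical solutions in phase space

For completeness we derive the phase-space existence theorems [2, Theorems 3.4 and 3.5]. This step is the chain rule and Fubini argument of [2], and we claim no novelty for it.

Keep the hypotheses of Theorem 1. Let $Z$ be a Hausdorff space and $Y$ a topological vector space, with continuous inclusions $Z\subset X\subset Y'_{w*}$. Let $F:I\times Z\to Y'$. For $v\in Y$ put $f_v(t,x)=\langle F(t,x),v\rangle$. Write $\mathfrak L_I$ for the Lebesgue $\sigma$-algebra of $I$ and $\mathfrak B$ for Borel $\sigma$-algebras. Assume:

- **(H4)** $\mathfrak B_Z\subset\mathfrak B_X$.
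- **(H5)** Each $f_v$ is $\mathfrak L_I\otimes\mathfrak B_Z$-measurable. Each $u\in\mathcal U$ has $u(t)\in Z$ for almost every $t$. For all $u\in\mathcal U$ and $v\in Y$, the function $t\mapsto\langle u(t),v\rangle$ is locally absolutely continuous, with derivative $f_v(t,u(t))$ almost everywhere.
- **(H6)** There is a function $\gamma:I\times X\times Y\to\mathbb R$, Borel in its second variable, such that
$$\int_{t_0}^T|f_v(t,u(t))|\,dt\le\gamma(T,u(t_0),v)\qquad(T\in I,\ u\in\mathcal U,\ v\in Y).$$

A *cylindrical test function* has the form $\Phi(x)=\phi(\langle x,v_1\rangle,\dots,\langle x,v_k\rangle)$, with $\phi\in C_c^1(\mathbb R^k)$ and $v_j\in Y$. Its differential is
$$\Phi'(x)=\sum_j\partial_j\phi(\langle x,v_1\rangle,\dots,\langle x,v_k\rangle)\,v_j.$$

**Theorem 2.** *Let $\mu$ and $\rho$ be as in Theorem 1, and assume (H4)–(H6). Suppose that for each $v\in Y$ we have $\int_X\gamma(T,x,v)\,d\mu(x)<\infty$ for almost every $T\in I$, including $T=\max I$ if this exists. Then the image measures $\rho_t=\Pi_t\rho$ satisfy $\rho_{t_0}=\mu$ and form a statistical solution in phase space. That is:*

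1. *The function $t\mapsto\int\varphi\,d\rho_t$ is continuous for every bounded continuous $\varphi:X\to\mathbb R$.*
2. *For almost every $t$ we have $\rho_t(Z)=1$. For each $v\in Y$, the function $f_v(t,\cdot)$ is $\rho_t$-integrable for almost every $t$, and $t\mapsto\int f_v(t,x)\,d\rho_t(x)$ is locally integrable on $I$.*
3. *For every cylindrical test function $\Phi$ and all $t,t'\in I$,*
$$\int\Phi\,d\rho_t-\int\Phi\,d\rho_{t'}=\int_{t'}^t\!\int\langle F(s,x),\Phi'(x)\rangle\,d\rho_s(x)\,ds.$$

*Proof.* The initial condition is part of Theorem 1. Assertion 1 follows from dominated convergence, since $\int\varphi\,d\rho_t=\int\varphi(u(t))\,d\rho(u)$.

The map $(t,u)\mapsto u(t)$ is $\mathfrak B_I\otimes\mathfrak B_{\mathcal X}$-measurable. Indeed, the preimage of an open set $O\subset X$ is the countable union of the rectangles $J\times\{u:u(J)\subset O\}$. Here $J$ runs over the compact subintervals of $I$ whose endpoints are rational or are endpoints of $I$.

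Extend $f_v$ by zero to $I\times X$. By (H4) and (H5), both $\mathbf 1_{X\setminus Z}(u(t))$ and $f_v(t,u(t))$ are jointly measurable in $(t,u)$. Also, $\rho$-almost every path lies in $\mathcal U$. Tonelli's theorem applied to the first function gives $\rho_t(Z)=1$ for almost every $t$. Applied to the absolute value of the second, it gives
$$\int_{t_0}^T\!\int|f_v(t,x)|\,d\rho_t(x)\,dt\le\int\gamma(T,x,v)\,d\mu(x).\tag{3}$$
Every compact subset of $I$ lies in an interval $[t_0,T]$ for which the right side is finite. This proves assertion 2.

For $u\in\mathcal U$, the chain rule for absolutely continuous functions gives
$$\Phi(u(t))-\Phi(u(t'))=\int_{t'}^t\langle F(s,u(s)),\Phi'(u(s))\rangle\,ds.$$
The integrand is a finite sum of the functions $f_{v_j}(s,u(s))$, each multiplied by a bounded jointly measurable coefficient. By (3) we may integrate with respect to $\rho$ and apply Fubini's theorem. This proves assertion 3. $\blacksquare$

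Our statement makes two points explicit that are implicit in the proof in [2]. First, the exceptional set of times in assertion 2 may depend on $v$.

Second, the integrability of $\gamma$ is needed at $\max I$ when that point exists. Without it, the proof gives the conclusions on $I\setminus\{\max I\}$, and they can fail on $I$. For example, take $I=[0,1]$, $X=Z=[1,\infty)$ and $Y=\mathbb R$. Let $\mathcal U$ consist of the paths $u(t)=x^{1+t}$ with $x\ge1$, which solve $u'=F(t,u)=u\log u/(1+t)$. With $\gamma(T,x,v)=|v|x^{1+T}$ and $d\mu=2x^{-3}dx$, the integral of $\gamma$ is finite for every $T<1$. However,
$$\int_0^1\!\int F(t,x)\,d\rho_t(x)\,dt=\int(x^2-x)\,d\mu(x)=\infty.$$
Neither point affects Theorem 1.

## References

1. V. I. Bogachev, *Measure Theory*, Vol. II, Springer, 2007.
2. A. C. Bronzi, C. F. Mondaini and R. M. S. Rosa, Abstract framework for the theory of statistical solutions, *J. Differential Equations* 260 (2016), 8428–8484; arXiv:1503.06625.
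3. G. Choquet, Theory of capacities, *Ann. Inst. Fourier* 5 (1953–54), 131–295.
4. A. P. Dempster, Upper and lower probabilities induced by a multivalued mapping, *Ann. Math. Statist.* 38 (1967), 325–339.
5. J. Edmonds, Submodular functions, matroids, and certain polyhedra, in *Combinatorial Structures and their Applications*, Gordon and Breach, 1970, 69–87.
6. C. Foias, O. Manley, R. Rosa and R. Temam, *Navier–Stokes Equations and Turbulence*, Cambridge University Press, 2001.
7. C. Foias, R. Rosa and R. Temam, Properties of time-dependent statistical solutions of the three-dimensional Navier–Stokes equations, *Ann. Inst. Fourier* 63 (2013), 2515–2573.
8. D. H. Fremlin, *Measure Theory*, Vol. 4: *Topological Measure Spaces*, Torres Fremlin, 2003.
9. D. Gallenmüller, R. Wagner and E. Wiedemann, Probabilistic descriptions of fluid flow: a survey, arXiv:2303.04419.
10. D. J. H. Garling, A "short" proof of the Riesz representation theorem, *Proc. Cambridge Philos. Soc.* 73 (1973), 459–460.
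11. J.-P. Henry, Prolongements de mesures de Radon, *Ann. Inst. Fourier* 19 (1969), 237–247.
12. H. König, Upper envelopes of inner premeasures, *Ann. Inst. Fourier* 50 (2000), 401–422.
13. L. Lovász, Submodular setfunctions on sigma-algebras, version 2, arXiv:2302.04704.
14. L. S. Shapley, Cores of convex games, *Internat. J. Game Theory* 1 (1971), 11–26.
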